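\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Res}{\operatorname{Res}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf\Large Hermitian residues by gluing metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\paragraph{Abstract\,:}
We give a short, self-contained proof of the residue theorem of Corr\^ea and Suwa for the Bott-Chern classes of a holomorphic vector bundle on which a singular distribution acts. The Hermitian metric given away from the singular set is modified near that set so as to become smooth. Its characteristic form is then supported near the singular set, and the residue is integration against this form. One application of Green's formula shows that the residue is well defined and gives its expression as a volume integral plus a boundary integral. The global formula is then the additivity of the integral. As an example, we determine the residue along a fiber of a Hopf surface.

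\section{Introduction}

A characteristic form that vanishes away from a set $S$ can be turned into a residue at $S$ in two ways. Baum and Bott \cite{BB} modify the connections near $S$ and obtain a form with compact support; see also \cite[Section 3]{KLW}, where such forms lead to residue currents. Alternatively, one keeps one connection away from $S$ and another near $S$, and records their difference in a relative \v Cech-de~Rham cocycle (cf. \cite{Su}). The second method was carried over to Atiyah classes in \cite{ABST} and to Bott-Chern classes by Corr\^ea and Suwa \cite{CS}.

The main theorem of \cite{CS}, in Section 7 there, concerns a holomorphic vector bundle with a Hermitian connection that extends an action of the non-singular part of a distribution. It attaches to each component of the singular set an explicit functional on Aeppli cohomology, the Hermitian residue, and asserts that these add up to the Bott-Chern class. Its proof, the only one we know of, constructs \v Cech and relative versions of the Bott-Chern and Aeppli cohomologies, a cup product of cochains, and an integration through \v Cech-de~Rham cohomology. The cup product must be checked against cocycles and coboundaries in both the absolute and the relative case. A relation among the Bott-Chern forms of three metrics is also needed, to identify the characteristic class.

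In this note we prove the same theorem, with the same hypotheses and the same formula (Theorem \ref{main}), without any of these. We follow the first method and glue metrics instead of connections. If $h$ is a smooth metric that agrees with the given metric $h_0$ outside a small neighborhood of the singular set, the residue is
\[
\xi\longmapsto\int\varphi(h)\wedge\xi .
\]
Green's formula equates this integral with the expression of \cite{CS} (Proposition \ref{key}). One side of the equality does not involve $h$, and the other does not involve the auxiliary metric and domain of \cite{CS}. Hence neither side depends on any of these choices.

The ingredients are known, and our contribution is only the argument of Section \ref{secloc} that combines them. The idea of a compactly supported representative is that of \cite{BB}. Lemma \ref{green} is the usual Green formula (cf. \cite[Ch.\,III, \S3]{De}). Lemma \ref{trans} is the transgression formula of Bott and Chern \cite{BC}, in the form used in \cite{Do} and \cite{BGS}. Lemma \ref{vanish} is the Hermitian case of the Bott type vanishing theorem \cite[Theorem 6.10]{ABST}. We include their standard proofs, so that the theorem rests only on Stokes' theorem and the local formula for a metric connection. The relative cohomology theory of \cite{CS} has an interest of its own and is not treated here.

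\medskip

The note is arranged as follows. Section \ref{secBC} fixes the cohomology groups and proves Green's formula. Section \ref{secch} deals with characteristic forms and Section \ref{secvan} with their vanishing. The residue theorem is proved in Section \ref{secloc}, and in Section \ref{secex} we return to the example of \cite{CS}.

\section{Bott-Chern and Aeppli cohomologies}\label{secBC}

Throughout, $M$ is a connected complex manifold of dimension $n$. Forms and metrics are $C^\infty$, and $\cE^{r,s}(W)$ is the space of $(r,s)$-forms on an open set $W$. By a {\em domain} we mean a compact $2n$-dimensional submanifold with $C^\infty$ boundary, not necessarily connected. Every compact subset of $W$ lies in the interior of a domain contained in $W$, for instance a regular superlevel set of a cut-off function.

\paragraph{The cohomologies\,:}
We set (cf. \cite{Sch})
\[
H^{r,r}_{\rm BC}(W)=\frac{\{\,\omega\in\cE^{r,r}(W)\mid d\omega=0\,\}}{\db\de\,\cE^{r-1,r-1}(W)},\qquad
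H^{r,r}_{\rm A}(W)=\frac{\{\,\xi\in\cE^{r,r}(W)\mid \db\de\xi=0\,\}}{\de\,\cE^{r-1,r}(W)+\db\,\cE^{r,r-1}(W)}.
\]
For a compact set $S$, let $H^{r,r}_{\rm A}[S]$ be the inductive limit of $H^{r,r}_{\rm A}(W)$ over the open neighborhoods $W$ of $S$. An element of its dual $H^{r,r}_{\rm A}[S]^*$ is a family of linear functionals on the spaces $H^{r,r}_{\rm A}(W)$, for all sufficiently small $W$, compatible with restriction. For the inclusion $i:S\hookrightarrow M$, we write $i_*:H^{r,r}_{\rm A}[S]^*\to H^{r,r}_{\rm A}(M)^*$ for the transpose of the restriction.

\begin{lemma}\label{pair}
If $\omega$ is a closed $(k,k)$-form with compact support in $W$, then $\xi\mapsto\int_W\omega\wedge\xi$ defines a linear functional on $H^{n-k,n-k}_{\rm A}(W)$.
\end{lemma}

\begin{proof}
If the $(n-k,n-k)$-form $\xi$ is $\de\eta$ or $\db\eta$, with $\eta$ of pure type, then $\omega\wedge\xi=\omega\wedge d\eta$ for reasons of type. This is $d(\omega\wedge\eta)$, whose integral is zero.
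\end{proof}

\paragraph{Green's formula\,:}
For a $(k-1,k-1)$-form $\beta$ and an $(n-k,n-k)$-form $\xi$, put
\[
B(\beta,\xi)=((\de-\db)\beta)\wedge\xi-\frac12(\de-\db)(\beta\wedge\xi).
\]

\begin{lemma}\label{green}
If $\beta$ and $\xi$ are defined in a neighborhood of a domain $R$ and $\db\de\xi=0$, then
\[
\int_R\db\de\beta\wedge\xi=\int_{\de R}B(\beta,\xi).
\]
\end{lemma}

\begin{proof}
Let $\delta=\frac12(\de-\db)$, so that $d\delta=\db\de$. Since $\beta$ has even degree, $B(\beta,\xi)=\delta\beta\wedge\xi-\beta\wedge\delta\xi$, and
\[
dB(\beta,\xi)=\db\de\beta\wedge\xi-\beta\wedge\db\de\xi-(\delta\beta\wedge d\xi+d\beta\wedge\delta\xi).
\]
The parenthesis equals $\de\beta\wedge\de\xi-\db\beta\wedge\db\xi$. These two terms have types $(n+1,n-1)$ and $(n-1,n+1)$, so they vanish. Now apply Stokes' theorem.
\end{proof}

If $M$ is compact, Lemma \ref{pair} and Lemma \ref{green} with $R=M$ show that
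\[
\varPhi:H^{k,k}_{\rm BC}(M)\longrightarrow H^{n-k,n-k}_{\rm A}(M)^*,\qquad
\varPhi([\omega])([\xi])=\int_M\omega\wedge\xi,
\]
is well defined. It is an isomorphism (cf. \cite{Sch}), but we do not use this.

\section{Characteristic forms of a metric}\label{secch}

Let $E$ be a holomorphic vector bundle of rank $l$ on $M$. Let $\varphi$ be a conjugation invariant polynomial on $l\times l$ matrices, homogeneous of degree $k\ge1$. We denote by $\tilde\varphi$ the symmetric $k$-linear form with $\tilde\varphi(A,\dots,A)=\bigl(\frac{\sqrt{-1}}{2\pi}\bigr)^k\varphi(A)$.

\paragraph{Metric connections\,:}
A connection is {\em of type $(1,0)$} if its matrices in holomorphic frames consist of $(1,0)$-forms. Exactly one such connection $\nabla$ is compatible with a given Hermitian metric $h$; it is called the {\em metric connection} of $h$. In a holomorphic frame $(e_1,\dots,e_l)$, write $\nabla e_j=\sum_i\theta_{ij}e_i$ and $H_{ij}=h(e_j,e_i)$. Then $\theta=H^{-1}\de H$, so that $\de\theta=-\theta\wedge\theta$ and the curvature matrix is
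\begin{equation}\label{curv}
\kappa=d\theta+\theta\wedge\theta=\db\theta .
\end{equation}
A change of frame conjugates $\kappa$. Thus $\varphi(h)=\tilde\varphi(\kappa,\dots,\kappa)$ is a well-defined $(k,k)$-form.

\paragraph{Bott-Chern forms\,:}
Given two metrics $h$ and $h'$ on an open set, let $H_t$, $\theta_t$ and $\kappa_t$ be the matrices of the metric $(1-t)h+th'$. Put $N_t=H_t^{-1}\dot H_t$, the dot being $d/dt$. A change of frame conjugates $N_t$ in the same way as $\kappa_t$, so
\[
\varphi(h,h')=k\int_0^1\tilde\varphi(N_t,\kappa_t,\dots,\kappa_t)\,dt
\]
is a well-defined $(k-1,k-1)$-form, the {\em Bott-Chern form}. It is {\em local}\,: its restriction to an open set depends only on the restrictions of $h$ and $h'$ to that set.

\begin{lemma}\label{trans}
The form $\varphi(h)$ is closed, and $\db\de\varphi(h,h')=\varphi(h')-\varphi(h)$.
\end{lemma}

\begin{proof}
We work in a holomorphic frame and omit the index $t$. For a matrix $\gamma$ of forms of even degree, set $D\gamma=\de\gamma+\theta\wedge\gamma-\gamma\wedge\theta$. For such matrices, the invariance of $\tilde\varphi$ gives
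\[
\de\tilde\varphi(\gamma_1,\dots,\gamma_k)=\sum_j\tilde\varphi(\gamma_1,\dots,D\gamma_j,\dots,\gamma_k).
\]
By \eqref{curv}, $\db\kappa=0$. Applying $\db$ to $\de\theta=-\theta\wedge\theta$ gives $D\kappa=0$. Hence $\varphi(h)$ is closed. Differentiating $\theta=H^{-1}\de H$ and using $\dot H=HN$, we find $\dot\theta=DN$, so that $\dot\kappa=\db DN$. Therefore
\[
k\,\db\de\,\tilde\varphi(N,\kappa,\dots,\kappa)=k\,\db\,\tilde\varphi(DN,\kappa,\dots,\kappa)
=k\,\tilde\varphi(\dot\kappa,\kappa,\dots,\kappa)=\frac{d}{dt}\,\tilde\varphi(\kappa,\dots,\kappa).
\]
It remains to integrate from $0$ to $1$.
\end{proof}

Consequently, all metrics $h$ on $E$ over $M$ give the same class $[\varphi(h)]$ in $H^{k,k}_{\rm BC}(M)$. This is the {\em Bott-Chern class} $\varphi_{\rm BC}(E)$.

\section{A vanishing theorem}\label{secvan}

Let $F$ be a holomorphic subbundle of rank $p$ of the tangent bundle of an open set $U\subset M$. An {\em action} of $F$ on $E$ assigns $\C$-bilinearly, to $C^\infty$ sections $u$ of $F$ and $s$ of $E$, a section $\alpha(u,s)$ of $E$, with
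\[
\alpha(fu,s)=f\alpha(u,s),\qquad \alpha(u,fs)=u(f)s+f\alpha(u,s)
\]
for every function $f$. These rules make $\alpha$ a local operator, and one requires that it send pairs of local holomorphic sections to holomorphic sections. An {\em $F$-connection} is a connection $\nabla$ of type $(1,0)$ such that $\nabla_us=\alpha(u,s)$ for all sections $u$ of $F$ and $s$ of $E$. It is {\em Hermitian} if it is compatible with some metric, in which case it is the metric connection of that metric.

\begin{lemma}\label{vanish}
If the metric connection of $h$ is an $F$-connection and $k>n-p$, then $\varphi(h)=0$ on $U$.
\end{lemma}

\begin{proof}
Choose a local holomorphic frame $(u_1,\dots,u_n)$ of $TM$ whose first $p$ members span $F$, and let $(\omega_1,\dots,\omega_n)$ be the dual frame. In a holomorphic frame $(e_j)$ of $E$ we have $\theta=\sum_a\theta(u_a)\,\omega_a$. For $a\le p$ the matrix $\theta(u_a)$ is holomorphic, because its columns are the components of the sections $\alpha(u_a,e_j)$. By \eqref{curv},
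\[
\kappa=\sum_{a>p}\db\bigl(\theta(u_a)\bigr)\wedge\omega_a .
\]
Only $n-p$ of the $\omega_a$ occur, so any product of more than $n-p$ entries of $\kappa$ is zero.
\end{proof}

\section{Localization and Hermitian residues}\label{secloc}

\paragraph{The setting\,:}
Let $\F$ be a {\em singular distribution} on $M$, that is, a coherent subsheaf of the tangent sheaf $\varTheta_M$. Its {\em singular set} $S$ consists of the points where $\varTheta_M/\F$ is not locally free. On $U_0=M\ssm S$, the sheaf $\F$ is given by a subbundle $F_0$ of the tangent bundle, whose rank $p$ is the {\em dimension} of $\F$.

We assume that $S$ is compact, with finitely many connected components $S_\lambda$, and fix pairwise disjoint open neighborhoods $U_\lambda$ of the $S_\lambda$. We also assume that $F_0$ acts on $E|_{U_0}$, that $h_0$ is a metric on $E|_{U_0}$ whose metric connection is an $F_0$-connection, and that $k>n-p$. By Lemma \ref{vanish}, $\varphi(h_0)=0$.

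\paragraph{Gluing the metric\,:}
Let $W$ be an open set with $S_\lambda\subset W\subset U_\lambda$.

\begin{definition}
A metric $h$ on $E|_W$ is {\em adapted} if there is a compact set $K$, with $S_\lambda\subset K\subset W$, such that $h=h_0$ on $W\ssm K$.
\end{definition}

Adapted metrics exist, with $K$ inside any prescribed neighborhood of $S_\lambda$. Indeed, take $h=\chi g+(1-\chi)h_0$, where $g$ is any metric on $E|_W$ and $\chi:W\to[0,1]$ is a cut-off function equal to $1$ near $S_\lambda$, with compact support in that neighborhood. If $h$ is adapted, the closed form $\varphi(h)$ has its support in $K$, since $\varphi(h_0)=0$.

\begin{proposition}\label{key}
Let $h$ and $K$ be as in the definition, and let $R\subset W$ be a domain with $K$ in its interior. For every metric $h_1$ on $E|_W$ and every $\db\de$-closed $(n-k,n-k)$-form $\xi$ on $W$,
\begin{equation}\label{keyeq}
\int_W\varphi(h)\wedge\xi=\int_R\varphi(h_1)\wedge\xi-\int_{\de R}B(\varphi(h_0,h_1),\xi).
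\end{equation}
\end{proposition}

\begin{proof}
The form $\beta=\varphi(h,h_1)$ is smooth on all of $W$, and $\db\de\beta=\varphi(h_1)-\varphi(h)$ by Lemma \ref{trans}. Near $\de R$ we have $h=h_0$, and so $\beta=\varphi(h_0,h_1)$ there by locality. Apply Lemma \ref{green} to $\beta$, noting that $\varphi(h)$ vanishes outside $R$.
\end{proof}

\paragraph{The residue theorem\,:}
We can now prove the theorem of \cite[Section 7]{CS}.

\begin{theorem}[Corr\^ea-Suwa]\label{main}
Let $\F$ be a singular distribution of dimension $p$ on $M$, whose singular set is compact with finitely many connected components $S_\lambda$. Let $E$ be a holomorphic vector bundle on $M$ that carries, over $U_0$, an action of $F_0$ and an $F_0$-connection compatible with a Hermitian metric $h_0$. Let $\varphi$ be a homogeneous invariant polynomial of degree $k>n-p$.
\begin{enumerate}
\item[\rm(1)] For each $\lambda$ there is an element $\Res_{\varphi_{\rm BC}}(\F,E;S_\lambda)$ of $H^{n-k,n-k}_{\rm A}[S_\lambda]^*$ whose value on the class of a $\db\de$-closed form $\xi$ defined near $S_\lambda$ is
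\begin{equation}\label{res}
\begin{aligned}
&\int_{R_\lambda}\varphi(h_1)\wedge\xi\\
&\quad+\int_{R_{0\lambda}}\Bigl(((\de-\db)\varphi(h_0,h_1))\wedge\xi-\frac12(\de-\db)(\varphi(h_0,h_1)\wedge\xi)\Bigr).
\end{aligned}
\end{equation}
Here $h_1$ is any metric on $E$ near $S_\lambda$, $R_\lambda\subset U_\lambda$ is any domain with $S_\lambda$ in its interior in a neighborhood of which $\xi$ and $h_1$ are defined, and $R_{0\lambda}=-\de R_\lambda$.
\item[\rm(2)] If $M$ is compact and $i_\lambda$ is the inclusion of $S_\lambda$ in $M$, then
\[
\sum_\lambda(i_\lambda)_*\Res_{\varphi_{\rm BC}}(\F,E;S_\lambda)=\varPhi(\varphi_{\rm BC}(E))\qquad\text{in}\ \ H^{n-k,n-k}_{\rm A}(M)^*.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $W$ as above, choose an adapted metric $h$ on $E|_W$. By Lemma \ref{pair},
\begin{equation}\label{def}
[\xi]\longmapsto\int_W\varphi(h)\wedge\xi
\end{equation}
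is a functional on $H^{n-k,n-k}_{\rm A}(W)$. It does not depend on $h$, since one domain $R$ serves for any two adapted metrics and $h$ is absent from the right side of \eqref{keyeq}. The functionals for $W$ and for a smaller neighborhood $W'$ are compatible, since we may choose $h$ with $K\subset W'$ and use it for both. They therefore define an element $\Res_{\varphi_{\rm BC}}(\F,E;S_\lambda)$ of $H^{n-k,n-k}_{\rm A}[S_\lambda]^*$.

Given $\xi$, $h_1$ and $R_\lambda$, take for $W$ a neighborhood of $R_\lambda$ in $U_\lambda$ on which $\xi$ and $h_1$ are defined, and choose $h$ with $K$ in the interior of $R_\lambda$. Then \eqref{keyeq} says that the value \eqref{def} equals \eqref{res}.

(2) Choose an adapted metric on each $U_\lambda$. These metrics, together with $h_0$ elsewhere, form a smooth metric $h$ on $E$ over $M$. The form $\varphi(h)$ represents $\varphi_{\rm BC}(E)$ and vanishes outside $\bigcup_\lambda U_\lambda$. Hence, for every $\db\de$-closed $(n-k,n-k)$-form $\xi$ on $M$,
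\[
\int_M\varphi(h)\wedge\xi=\sum_\lambda\int_{U_\lambda}\varphi(h)\wedge\xi .
\]
By \eqref{def}, this is the asserted equality.
\end{proof}

\begin{remark}
{\bf 1.} In \cite{CS} the residue is the image of a relative cohomology class under a duality morphism, and the definition of that morphism makes it the functional \eqref{res}. The residue above is thus the same element of $H^{n-k,n-k}_{\rm A}[S_\lambda]^*$. As in \cite{CS}, the metric $h_0$ is part of the data.

\smallskip\noindent
{\bf 2.} The particular construction of the Bott-Chern form does not matter. Proposition \ref{key} uses only its $\db\de$-equation and its locality. Any construction that satisfies this equation and commutes with holomorphic pull-back, as required in \cite[Section 5]{CS}, is local, as one sees by pulling back to open subsets.

One may also add to $\varphi(h_0,h_1)$ a $(k-1,k-1)$-form $\de a+\db b$ without changing \eqref{res}. To see this, multiply $a$ and $b$ by a cut-off function equal to $1$ near $\de R_\lambda$ and to $0$ near $S_\lambda$, and apply Lemma \ref{green} to the resulting $\db\de$-closed form.

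\smallskip\noindent
{\bf 3.} For $k=n$ and $\xi=1$, the equality \eqref{keyeq} gives the numerical residue
\[
\int_{U_\lambda}\varphi(h)=\int_{R_\lambda}\varphi(h_1)+\frac12\int_{R_{0\lambda}}(\de-\db)\varphi(h_0,h_1).
\]
\end{remark}

\section{An example}\label{secex}

Let $V$ be the Hopf surface obtained from $\C^2\ssm\{0\}$ by identifying $(x,y)$ with $(\mu x,\mu y)$, where $0<|\mu|<1$. Let $L$ be the pull-back of the hyperplane bundle by the elliptic fibration $V\to\mathbb P^1$. The coordinate $y$ gives a section $s$ of $L$ whose divisor is the fiber $C=\{y=0\}$.

The vector fields $\de/\de x$ and $y\,\de/\de y$ locally generate a singular distribution $\F$ of dimension $2$ on $V$, with singular set $C$. Away from $C$ it acts on $L$ by $\alpha(u,fs)=u(f)s$. This is the Camacho-Sad action of \cite[Section 8]{CS}, where $L$ is the normal bundle of $V=\{z=0\}$ in a Hopf threefold and $s$ is the class of $y\,\de/\de z$. The metric $h_0$ defined by $h_0(s,s)=1$ has $\theta=0$ in the frame $s$, so its metric connection is an $F_0$-connection. Theorem \ref{main} therefore applies to the trace, $\varphi=c^1$.

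In \cite{CS} the residue is evaluated on one class, whose integral over $C$ is $1$. The description \eqref{def} gives its value on every class. Let $h$ be an adapted metric on a neighborhood $W$ of $C$. The Poincar\'e-Lelong formula (cf. \cite[Ch.\,V, \S13]{De}) is the equality of currents
\[
\frac{\sqrt{-1}}{2\pi}\,\de\db\log h(s,s)=[C]-c^1(h).
\]
The locally integrable function $\log h(s,s)$ has compact support in $W$, since $h=h_0$ outside a compact set. We may thus pair both sides with any $\db\de$-closed $(1,1)$-form $\xi$ on $W$, and the left side gives zero. Hence
\[
\Res_{c^1_{\rm BC}}(\F,L;C)([\xi])=\int_Wc^1(h)\wedge\xi=\int_C\xi .
\]

\end{document}
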